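\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Oct}{\operatorname{Oct}}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}

\begin{document}

\title{Hyperbolic link complements in blow-ups of arbitrary 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed oriented smooth 4-manifold, after connected sum with suitably many copies of $\CP$ and $\CPb$, contains a link of tori whose complement is a finite volume hyperbolic manifold. Once the number of summands is large, the signature is the only obstruction.
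\end{abstract}

\maketitle
\tableofcontents
\parskip=0.2cm
\parindent=0cm

\section{Introduction}

One lesson of W. Thurston's work is that hyperbolic geometry can be found inside every 3-manifold. Each closed orientable 3-manifold contains a link, and by R. Myers \cite{myers} even a knot, whose complement has a complete hyperbolic metric of finite volume. All closed orientable 3-manifolds are therefore obtained by filling the cusps of hyperbolic ones.

The same operation makes sense in dimension four. Let $M$ be an oriented finite volume hyperbolic 4-manifold whose cusp sections are 3-tori. Truncate the cusps, choose a primitive homology class, or \emph{slope}, on each boundary torus, and attach a copy of $D^2\times T^2$ in which the slope bounds a disc. We call the resulting closed manifold $Y$ a \emph{filling} of $M$. The cores $\{0\}\times T^2$ form a link of tori in $Y$ with complement $M$, which we call a \emph{hyperbolic link}. Which closed 4-manifolds contain a hyperbolic link? This question motivates the work of H. Saratchandran \cite{sarat}, and it is raised again by B. Martelli in \cite{five}.

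The answer cannot be ``all of them''. Filling preserves the Euler characteristic, so $\chi(Y)>0$. D. Long and A. Reid \cite{LR} showed that the signature of $M$ is, up to sign, the sum of the $\eta$-invariants of its cusp sections. These vanish for tori, and so Novikov additivity gives
\begin{equation}\label{sig}
\sigma(Y)=0 .
\end{equation}
There is a further obstruction. By a theorem of H. C. Wang \cite{wang}, only finitely many hyperbolic 4-manifolds have a given Euler characteristic, so the rank of $\pi_1(Y)$ is bounded in terms of $\chi(Y)$. For example $\#_r(S^1\times S^3)\,\#_r(S^2\times S^2)$ has $\chi=2$ and $\sigma=0$, but contains no hyperbolic link when $r$ is large.

Our purpose is to show that all obstructions disappear after blowing up, where blow-ups of both orientations are allowed.

\begin{thm*}[Theorem \ref{main}]
Let $X$ be a closed connected oriented smooth 4-manifold. There is an integer $n_0$ such that, whenever $p+q\ge n_0$, the manifold $X\,\#\,p\,\CP\,\#\,q\,\CPb$ contains a hyperbolic link of tori if and only if its signature is zero. The complement can be chosen to be tessellated by regular ideal 24-cells.
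\end{thm*}

The statement concerns the diffeomorphism type, and nothing is assumed about $\pi_1(X)$. The example above shows that $n_0$ cannot be bounded in terms of $\chi(X)$ and $\sigma(X)$. We do not know whether the analogous statement holds for spin manifolds and $S^2\times S^2$ summands.

In particular, every finitely presented group is the fundamental group of a filling. It follows that no algorithm can decide from the gluing data whether a filling is simply connected. Indeed, given a presentation one could search for a filling with that group, and then decide whether the group is trivial. Another consequence comes from changing the slopes. Fillings along long slopes are aspherical and carry Einstein metrics \cite{anderson,bamler}, so every closed oriented smooth 4-manifold has a blow-up that is obtained from an aspherical Einstein manifold by surgery on a link of tori.

Earlier work on the question dealt with particular manifolds. D. Ivan\v si\'c \cite{iv1} found a hyperbolic link of five tori in a manifold homeomorphic to $S^4$, starting from the census of J. Ratcliffe and S. Tschantz \cite{RT}. Further links appear in \cite{IRT}. That Ivan\v si\'c's sphere is standard was shown in \cite{iv2} and in \cite{sarat}. Saratchandran \cite{sarat2} gave examples homeomorphic to $\#_{2k}(S^2\times S^2)$, and Martelli \cite{five} found hyperbolic links in $\mathbb{RP}^4$ and in the product of two surfaces of genus two.

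The proof has three steps. In sections \ref{surfaces} and \ref{degree} we build a filling that maps to $X$ with degree one. In sections \ref{moves} and \ref{group} we modify it until this map is an isomorphism on fundamental groups. In section \ref{identify} we identify the result. Where \cite{sarat} simplifies a Kirby diagram, we use M. Kreck's stable classification \cite{kreck}.

Several of our tools come from elsewhere. A. Gaifullin \cite{gaif2} proved that every closed oriented 4-manifold receives a map of non-zero degree from a closed hyperbolic one. We need degree exactly one and argue differently, but the use of vertex links and bistellar moves in section \ref{surfaces} is modelled on his paper \cite{gaif1}. Building manifolds from the 3-coloured 24-cell, and following the cusps from cell to cell, goes back to A. Kolpakov and Martelli \cite{KM}. The correspondence between tetrahedra and ideal octahedra is used in \cite{CT}, the thickening of octahedral manifolds by 24-cells in \cite{embed}, and fillings that merge two facets in \cite{MR,five}.

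\section{Blocks and the Euclidean structure of their cusps}\label{blocks}

In this section we describe the pieces from which our manifolds are made, and we compute the fundamental group of certain fillings. Cusps are always truncated, and by a \emph{cusp} we mean its flat cross section. We say that a subspace \emph{carries} $\pi_1(A)$ if it is connected and its fundamental group maps onto $\pi_1(A)$.

Let $P$ be the regular ideal hyperbolic 24-cell. It is right-angled and has volume $4\pi^2/3$. We name each facet by its direction from the centre. The facets $\pm e_1,\dots,\pm e_4$ are \emph{green}. A facet $\frac12(\pm1,\pm1,\pm1,\pm1)$, which we abbreviate by its signs, is \emph{blue} if the number of minus signs is even and \emph{red} if it is odd. Facets with inner product $\frac12$ meet in a triangle and have different colours. Facets with inner product $0$ have the same colour and share exactly one ideal vertex. Each cusp of $P$ is a unit cube whose opposite faces have the same colour.

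Every facet is an ideal octahedron. We give each of its faces the colour of the other facet containing that face. An isometry between two facets, or between two triangles, that respects all colours extends to a unique colour preserving symmetry of $P$. The remaining symmetries permute the three colours in all possible ways.

Choose a facet $O$ as the \emph{base}. The other facets are then as follows.

\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Facet & One for each & Colour & When $O=e_1$\\ \hline
lower facet $\ell_f$ & face $f$ of $O$ & that of $f$ & $(+,\pm,\pm,\pm)$\\
lateral facet $s_v$ & vertex $v$ of $O$ & that of $O$ & $\pm e_2,\pm e_3,\pm e_4$\\
upper facet $u_f$ & face $f$ of $O$ & the third colour & $(-,\pm,\pm,\pm)$\\
top facet $O'$ & & that of $O$ & $-e_1$\\ \hline
\end{tabular}
\end{center}

The facet $\ell_f$ meets $O$, three lower facets, three lateral facets and $u_f$. The next table lists the cubes. In its first and last rows $f,g,f',g'$ are the faces around $v$ in cyclic order.

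\begin{center}
\begin{tabular}{|l|l|}
\hline
Cube & Pairs of opposite faces\\ \hline
bottom cube at a vertex $v$ & $(O,s_v)$, $(\ell_f,\ell_{f'})$, $(\ell_g,\ell_{g'})$\\
middle cube over an edge $vw=f\cap g$ & $(s_v,s_w)$, $(\ell_f,u_g)$, $(\ell_g,u_f)$\\
top cube over a vertex $v$ & $(O',s_v)$, $(u_f,u_{f'})$, $(u_g,u_{g'})$\\ \hline
\end{tabular}
\end{center}

A \emph{block} is an oriented hyperbolic 4-manifold with right-angled corners, made from finitely many copies of $P$, its \emph{cells}, by pairing some of their facets. All our gluings preserve colours and reverse boundary orientations. The unpaired facets fit together into maximal totally geodesic pieces, the \emph{sides} of the block. Sides of the same colour are disjoint, so gluing two isometric sides of the same colour gives a block again. A cusp of a block is a \emph{box} if it is a rectangular box, and a \emph{ring} if it is the product of a rectangle and a circle. A cusp in which every row of cubes ends on the boundary is a box, because its universal cover is one.

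A \emph{coloured manifold} is a block, not necessarily connected, that has no sides and whose cusps are all 3-tori. By the Gauss--Bonnet formula its Euler characteristic is its number of cells. An example is the link complement $M_0\subset S^4$ of \cite{iv1,sarat}, which is the orientable double cover of manifold no.~1011 in \cite{RT} and has two cells. Indeed, in the coordinates used there the colours correspond to the three ways of splitting the four coordinates into pairs, and the facets are paired by diagonal matrices.

An \emph{octahedral manifold} is an oriented hyperbolic 3-manifold $N$, possibly with geodesic boundary, glued from copies of one facet of $P$ so that the colours of the faces match. Its \emph{collar} $C(N)$ is the block obtained by making each octahedron the base of a cell, and extending each face pairing to the lower facets.

Suppose that some of the sides of a block $K$ have been designated as \emph{mirrors}. Let the three colours name the generators of $\Z_2^3$. The \emph{closure} $\widehat K$ is obtained from $K\times\Z_2^3$ by gluing $(x,a)$ to $(x,a+c)$ whenever $x$ lies on a mirror of colour $c$. It is again a block. Over a box or a ring that is bounded by mirrors, the cusps of $\widehat K$ are 3-tori.

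We fill these cusps as follows. Some of the boxes are \emph{marked} with a colour $c$, and the \emph{axis} of such a box is a segment joining its two faces of colour $c$. Over a marked box the slope is the double of the axis. Over a ring it is the core circle. Over an unmarked box it is arbitrary. Call the result $\overline K$. Let $K^+$ be $K$ with a disc attached along the core of each ring, and let $K_c$ be the union of the mirrors and axes of colour $c$. The projection $\widehat K\to K$ extends to a map $\overline K\to K^+$, since each filled cusp maps into a contractible subset of $K^+$.

\begin{lemma}\label{closure}
Suppose that $K$ is connected, that mirrors of any two colours meet somewhere, and that each $K_c$ carries $\pi_1(K^+)$. Then $\pi_1(\overline K)\to\pi_1(K^+)$ is an isomorphism.
\end{lemma}

\begin{proof}
The orbifold fundamental group of $K$ is generated by $\pi_1(K)$ and the reflections in the mirrors. Let $G$ be its quotient by the slopes of the rings and marked boxes. Before the unmarked boxes are filled, the fundamental group is the kernel of $G\to\Z_2^3$.

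In $G$ the reflections at the two ends of an axis are equal. A reflection of colour $c$ is therefore unchanged when it is transported along any path in $K_c$. It follows that all reflections of colour $c$ are equal, and that they commute with the image of $\pi_1(K)$. The three resulting elements commute with each other because the mirrors meet at right angles. So the natural surjection $G\to\pi_1(K^+)\times\Z_2^3$ is an isomorphism. The slopes over the unmarked boxes are then already trivial.
\end{proof}

\section{Surfaces that bound octahedral manifolds}\label{surfaces}

This section contains the two combinatorial facts needed for the map of degree one. By a \emph{surface} we mean finitely many oriented triangles with all their edges glued in pairs, reversing orientation. By a \emph{3-complex} we mean finitely many oriented tetrahedra with all their faces glued in the same way. Neither has to be connected or simplicial. The \emph{degree} of a vertex of a surface and the \emph{valence} of an edge of a 3-complex count incidences with multiplicity. The disjoint union of the vertex links of a 3-complex $\Delta$ is a surface $\lk\Delta$.

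Replace each tetrahedron of $\Delta$ by an ideal octahedron with its vertices at the midpoints of the edges. This gives an octahedral manifold $\Oct\Delta$. The faces of one colour are glued as in $\Delta$. Those of the other colour form the geodesic boundary, which is $\lk\Delta$ with its vertices removed. An edge of valence $m$ gives an annular cusp of length $m$ and width $1$.

We write $B_d$ for the suspension of a cycle of length $d$. The suspension $\Sigma U$ of a surface $U$ has
\[\lk\Sigma U=U\sqcup-U\sqcup\bigsqcup_v B_{\deg v}.\]

\begin{lemma}\label{bound}
Suppose that the vertices of a surface $U$ can be matched in pairs of equal degree. Then $U$, with its vertices removed, is the geodesic boundary of an octahedral manifold whose boundary faces all have the same colour.
\end{lemma}

\begin{proof}
Call a surface \emph{closable} if it has a free orientation reversing involution preserving the triangulation. Let $\mathcal A$ be the free abelian group on the isomorphism classes of connected surfaces, modulo the closable surfaces and the surfaces $\lk\Delta$. Here disjoint union is addition. Then $[-V]=-[V]$, so $2[V]=0$ if $V$ is isomorphic to $-V$. We first show that $[U]=0$.

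Start with the cone on $U$ and attach a tetrahedron to each triangle of its base. For each edge of $U$, attach the cone on the two exposed triangles that now contain this edge. The exposed surface is the barycentric subdivision $U'$, and we cone it off. The links of this 3-complex are $U$, $-U'$ and one sphere for each vertex, edge and triangle of $U$. Each sphere has a reflection, and depends only on the dimension of the simplex and, for a vertex, on its degree. The numbers of vertices and of triangles of $U$ are even, and so is $\chi(U)$. Hence the number of edges is even too. The spheres therefore cancel in pairs, so $[U]=[U']$, and $U'$ again satisfies the hypothesis. After doing this twice we may assume that $U$ is simplicial.

The join of cycles of lengths $d$ and $3$ gives $3[B_d]+d[B_3]=0$. Thus $[B_d]=d\beta$, where $\beta=[B_3]$. Let $A_d$ be the sphere obtained from the cone on a $d$-cycle by adding a triangle along one boundary edge and coning off the new boundary. Put
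\[a_d=[A_d]+d\beta,\qquad \varphi(d)=\theta+a_3+\dots+a_{d-1}\quad(d\ge3),\]
where $\theta$ is the class of the boundary of a tetrahedron. All of these classes have order at most two.

Let $V$ be a simplicial surface, and let $V'$ be obtained from it by an edge flip or by subdividing a triangle into three. The cones on $V$ and $V'$ fit together with one tetrahedron to form a 3-complex. A vertex of degree $d$ that is not on the tetrahedron has link $B_d$. A vertex whose degree changes between $d$ and $d+1$ has link $A_d$, and a new vertex contributes $\theta$. The sum of the degrees in $V$ is even, and the number of degrees that drop is zero or two. The relation given by this 3-complex therefore says that
\[\Phi(V)=[V]-\sum_v\varphi(\deg v)\]
is equal to $\Phi(V')$. By Pachner's theorem \cite{pachner}, any two simplicial triangulations of a closed surface are related by these moves and their inverses. Every closed orientable surface has a closable triangulation, lifted from a non-orientable quotient, and $\Phi$ vanishes on it. So $\Phi$ vanishes identically, and the hypothesis gives $[U]=0$.

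It follows that $U\sqcup\lk\Delta\sqcup V$ is closable for some 3-complex $\Delta$ and some closable $V$. A surface is closable exactly when its non-closable components can be matched with their mirror images. Hence $U\sqcup\lk\Delta$ is closable. In $\Oct(\Sigma U\sqcup\Delta)$, glue $U\sqcup\lk\Delta$ to itself by the involution and glue the surfaces $B_{\deg v}$ in pairs. The remaining boundary is $-U$, and we reverse the orientation.
\end{proof}

\begin{lemma}\label{cap}
For every even $n\ge2$ there is a 3-complex $\Delta_n$, with each vertex of type $0$ or $1$, that has the following property. One edge of valence $n$ joins vertices of different types, and the other edges can be matched in pairs having the same valence and the same types of endpoints.
\end{lemma}

\begin{proof}
Record the degrees of a surface as a formal sum of symbols $(d)$ modulo $2$. The sums that occur form a vector space. It contains $(2)$, $(4)$ and $(6)$, which come from the double of a triangle, from $B_3$, and from the torus with two triangles. Now let $m$ be even. Cutting $B_m$ along an edge at a pole, and inserting two triangles around a new vertex, gives $(m)+(m+2)+(2)+(4)+(6)$. By induction there is a surface $S$ with sum $(n)$.

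Record the valences of a 3-complex in the same way. One tetrahedron with the gluings $012\to123$ and $230\to301$ gives $(2)+(4)$. The join of cycles of lengths $m$ and $3$ has a triangle whose edges have valences $m,4,4$. Cut along it and insert two tetrahedra around a new vertex. This changes the sum by $(m)+(m+2)+(2)$. Taking $m=2,4,\dots$ we see that $(m)$ occurs for every even $m$.

In $\Sigma S$ give the cone points at one end type $1$, and give all other vertices type $0$. The edges with endpoints of different types have sum $(n)$. The other edges have sum $(n)$ or $(n)+(4)$. Add a disjoint 3-complex with that sum, all of whose vertices have type $0$.
\end{proof}

\section{A filling of degree one}\label{degree}

We now carry out the first step of the proof. A cubulated 4-manifold contains an octahedral manifold lying half way between its 1-skeleton and the dual 1-skeleton. We are going to build a hyperbolic block on each side of it.

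\begin{prop}\label{degone}
For every closed connected oriented smooth 4-manifold $X$ there is a filling $Y$ of a coloured manifold and a map $Y\to X$ of degree one.
\end{prop}

\begin{proof}
Gromov's hyperbolisation, applied to a triangulation of $X$, gives a closed connected oriented cubulated 4-manifold that maps to $X$ with degree one. It also has a cubical map to the standard 4-cube that is injective on each cube (see \cite[\S4c]{DJ} and \cite[\S7]{CD}). We replace $X$ by this manifold. Then all cubes are embedded, and each square $\tau$ lies in an even number $n(\tau)$ of 4-cubes.

\textbf{The middle hypersurface.} For a vertex $v$ of a 4-cube $\kappa$, let $O(v,\kappa)$ be the octahedron spanned by the centres of the six squares of $\kappa$ at $v$. It has a face for each edge $vv'$ of $\kappa$. We colour this face blue, and it is shared with $O(v',\kappa)$. It has a face for each 3-cube $t$ of $\kappa$ at $v$. We colour this face green, and it is shared with $O(v,\kappa')$, where $\kappa'$ is the other 4-cube containing $t$. Four octahedra meet along each edge.

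With their vertices removed, these octahedra form a connected hypersurface $E$. It separates the 1-skeleton from the dual 1-skeleton, so it is orientable. We regard $E$ as a red octahedral manifold. Its cusp at $\tau$ is the product of the cycle of four vertices of $\tau$ and the cycle of $n(\tau)$ cubes around $\tau$. Label $O(v,\kappa)$ by $v$, and label each blue face by the corresponding edge of $X$.

\textbf{The caps.} For each square $\tau$, take one copy of $\Oct\Delta_{n(\tau)}$, red with blue boundary, for each vertex of $\tau$. Label the copy by this vertex, and let the orientations alternate. Give the edges of $\tau$ the types $0$ and $1$ alternately. For an edge of type $i$, glue the copies at its two ends by the identity along the links of all vertices of type $i$, and label these blue faces by the edge. We call the result the \emph{cap} of $\tau$. Let $N$ be the disjoint union of $E$ and all the caps.

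The cusps of $N$ can be matched in pairs, by orientation reversing isomorphisms of square-tiled tori that preserve colours and labels. The cusp of $E$ at $\tau$ is matched with the cusp coming from the distinguished edge of $\Delta_{n(\tau)}$. The other cusps of the cap are matched according to Lemma \ref{cap}.

\textbf{The block $W_1$.} The lateral facets of $C(N)$ form one side for each cusp of $N$. Glue these sides in pairs according to the matching. Label each cell like its base. The labels change only across the blue lower facets, which we call \emph{walls}.

Fix an edge $e$ of $X$, and let $f$ run over the blue faces labelled $e$. The triangles $\ell_f\cap u_f$ have their edges on lateral facets, so they are now glued into a surface $U_e$. This surface is oriented because the wall is two-sided. The green facets $u_f$ form a two-sided collar of $U_e$, with two octahedra for each triangle.

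We claim that the vertices of $U_e$ come in pairs of equal degree. The faces $f$ form a truncated oriented surface in $N$. The matching glues its boundary circles in pairs and produces a closed oriented surface, in which the edges of the triangles $f$ join up into disjoint simple closed curves. A corner of $\ell_f\cap u_f$ lies at a middle cube, so it corresponds to an edge of $f$. A vertex of $U_e$ therefore corresponds to one side of one of these curves, and its degree is the length of the curve. Every curve has two sides, which proves the claim.

By Lemma \ref{bound}, $U_e$ is the green boundary of a blue octahedral manifold $H_e$. Glue two copies of $C(H_e)$ along $H_e$, and label them by the two ends of $e$. The lower facets over $\partial H_e$ form a two-sided collar of $U_e$, and we glue it to the one above. We count $H_e$ as a wall labelled $e$. Doing this for every $e$ gives a block $W_1$. Every facet that meets a wall has now been glued, apart from the facets in $N$.

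\textbf{The block $W$.} Construct $W_2$ in the same way, with blue and green exchanged. The octahedra are now labelled by 4-cubes and the walls by 3-cubes. The cap of $\tau$ is made of one copy of $\Oct\Delta_4$ for each of the evenly many 4-cubes around $\tau$. Glue $W_1$ to $W_2$ along $E$, and let $W$ be the component containing $E$. By the tables of section \ref{blocks}, its boundary consists of three parts.
\begin{itemize}
\item[(a)] For each $\tau$ there is the union $R_\tau$ of the two caps of $\tau$ and the cusps that meet them. These cusps come from the bottom cubes over $E$ and the caps. Each is a torus times an interval.
\item[(b)] The middle cubes over $E$ and the caps, together with the bottom cubes over the manifolds $H_e$ and their analogues in $W_2$, form cusps $T^2\times[-1,1]$. Here $T^2\times\{0\}$ is a closed orientable flat surface in a wall.
\item[(c)] The other sides and cusps miss the walls, so each component of their union has a single label. These cusps are boxes. Indeed, in $W_1$ every top or middle cube of $C(H_e)$ has an unglued face in each direction. So does every top cube of $C(N)$, except in the green direction, where both its neighbours are middle cubes of some $C(H_e)$. The same applies to $W_2$.
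\end{itemize}
Make every side a mirror. Then $M=\widehat W$ is a connected coloured manifold.

\textbf{The map.} We define $\phi\colon W\to X$. On $W_1$, send a thin product neighbourhood of each wall onto the edge that labels it, and send the rest of each cell to its label. Then $\phi$ takes $O(v,\kappa)$ into $\kappa$, takes a green face labelled $t$ into $t$, and projects the cusp of $E$ at $\tau$ onto $\partial\tau$.

On $W_2$, extend this projection along the cusp that joins $E$ to the cap of $\tau$. Send the other cusps meeting this cap to the centre of $\tau$, and extend over the cap with values in $\tau$. Send the parts (c) labelled $\kappa$ to the centre of $\kappa$. Project a cusp (b) that crosses a wall labelled $t$ onto the edge dual to $t$. Since cubes are convex, we can now extend over the walls labelled $t$ with values in $t$, and then over the cells labelled $\kappa$ with values in $\kappa$. The boundary of $W$ maps into the union $\Theta$ of the 2-skeleton and the dual 1-skeleton.

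To compute the degree, take $\tau\subset t\subset\kappa$. The green faces labelled $t$ in the cap of $\tau$ in $W_2$ form a surface. One of its boundary circles goes once around $\partial\tau$, and the others map to the centre. So this surface covers a generic point of $\tau$ with degree $\pm1$. No other part of the boundary of the wall labelled $t$ covers that point, so this wall covers a generic point of $t$ with degree $\pm1$. For the same reason, the union of the cells labelled $\kappa$ covers a generic point of $\kappa$ with degree $\pm1$. No other cell meets the interior of $\kappa$. Hence $\phi\colon(W,\partial W)\to(X,\Theta)$ has degree $\pm1$.

We have $\phi(R_\tau)\subset\tau$. After a homotopy of pairs, $\phi$ sends the parts (a) and (c) to a base point, and it still factors through $[-1,1]$ on each cusp (b). Extend $\phi$ to $M$ by the constant map on the other seven copies of $W$. Fill the cusps over (b) along slopes in $T^2$, and fill the others arbitrarily. Then $\phi$ extends over the attached pieces with values in $\Theta$. For a suitable orientation the resulting map $Y\to X$ has degree one.
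\end{proof}

\section{Elementary moves}\label{moves}

The construction above gives no control over $\pi_1(Y)$. In this section we describe three moves that let us lead a cusp along a prescribed loop, which a filling will then kill. Throughout, $K$ is a connected block. All its sides are mirrors, except possibly for some red sides without corners, and every cusp that misses these exceptional sides is a box or a ring.

A \emph{port} is a green side consisting of a single octahedron with no identifications. At each of its six vertices a box with unit square cross section ends. A box with both ends on ports is a \emph{tube}. The ports and tubes are the vertices and edges of a graph $\mathcal G\subset K$. We call $K$ \emph{accessible} if
\begin{itemize}
\item[(A1)] $\mathcal G$ carries $\pi_1(K^+)$;
\item[(A2)] every blue or red mirror meets a port, and every green mirror that is not a port is joined to a port by a box.
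\end{itemize}

The \textbf{first move} attaches a new cell along its base to a port. The seven other green facets of the cell are ports, and any two of them that are not opposite are joined by a tube. The six boxes at the old port are prolonged, and they now end on six different ports, the lateral facets.

The \textbf{second move} applies to a tube that ends on two different ports. We glue these ports so that the tube closes up. There are two such gluings, which differ by a half turn, and we choose the one that makes the tube into a ring. This adds a generator to $\pi_1(K)$ and a disc that cancels it. We shall only use the move when no other cusp closes up, so $\pi_1(K^+)$ does not change.

The \textbf{third move} joins together two tubes that end on the same port. Attach a cell to the port, with base $e_1$.

Suppose first that the tubes end at adjacent vertices of the port. We apply the second move to the short tube between the two lateral facets on which they now end. The gluing is the reflection of the cell that exchanges these facets, and it joins our two tubes. Their cross sections are matched by the colour preserving reflection of the old port that exchanges the two vertices. Call this a \emph{simple turn}.

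If the tubes end at opposite vertices, we may assume that they now end on $e_2$ and $-e_2$. We connect them by the path of tubes $e_2,e_3,e_4,-e_2$ and make a simple turn at each of these four ports.

A simple turn has an alternative version. Choose coordinates so that the tubes end on $e_2$ and $-e_4$. Connect them by the path
\[e_2,\ -e_3,\ e_4,\ -e_1,\ e_3,\ -e_4,\]
and make a simple turn at each of these six ports. Each turn acts by the reflection that exchanges the preceding and the following green facet. We follow one of the two blue faces of the cusp, starting with $(+,+,+,+)$.

\begin{center}
\small
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
After the turn at & $e_2$ & $-e_3$ & $e_4$ & $-e_1$ & $e_3$ & $-e_4$\\ \hline
Blue face & ${-}{+}{-}{+}$ & ${-}{+}{-}{+}$ & ${-}{+}{-}{+}$ & ${-}{+}{+}{-}$ & ${-}{+}{+}{-}$ & ${+}{+}{-}{-}$\\ \hline
\end{tabular}
\end{center}

The direct turn exchanges $e_2$ and $-e_4$, and it gives the other blue face $(+,-,+,-)$. So the two versions differ by a half turn of the cross section.

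In every version of the third move, the ports of the added cells are connected to each other by tubes, and they contain the ends of the other four boxes. All loops in the added cells are trivial in $K^+$.

\begin{lemma}\label{route}
Let $K$ be accessible and let $\gamma$ be a loop in $K$. By attaching cells to ports and gluing ports together, we can enlarge $K$ to an accessible block in such a way that $\pi_1(K^+)$ is replaced by its quotient by the normal closure of $\gamma$.
\end{lemma}

\begin{proof}
Call a change of $K$ \emph{tame} if the old graph $\mathcal G$ is obtained from a connected spanning subgraph of the new one by collapsing trees, compatibly up to homotopy with the maps to the new $K^+$. The first move is tame. After a tame change, an embedded cycle is still represented by an embedded cycle of at least the same length.

Suppose first that $\gamma$ is an embedded cycle in $\mathcal G$, with vertices $O_1,\dots,O_m$ and tubes $t_i$ from $O_i$ to $O_{i+1}$, where $m\ge3$. Attach a cell $P_i$ to each $O_i$. Attach a further cell $P_i'$ to the port of $P_i$ on which $t_i$ ends, and close up $t_i$ by the second move. We obtain a cyclic chain of cells $P_1,P_1',P_2,\dots,P_m'$ that is homotopic to $\gamma$ in $K^+$. No other cusp closes up, because $t_i$ is the only one that passes through $P_i'$.

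Each cell of the chain has at least five ports. The tubes between them form a complete graph with a matching removed. This graph has diameter at most two, and it stays connected when any two edges are deleted. At least four tubes join ports of any two consecutive cells. Choose one such tube for each consecutive pair, and connect the chosen tubes by paths of length at most two inside the cells. This gives an embedded cycle $\gamma'$ homotopic to $\gamma$.

Apply the third move at every vertex of $\gamma'$. Its tubes join into a single closed cusp, and one of the two versions of the last simple turn makes this cusp a ring. The effect on $\pi_1(K^+)$ is to kill $\gamma$. The whole change is tame, since deleting the edges of $\gamma'$ leaves the ports of each cell connected and leaves consecutive cells joined.

In general we represent $\gamma$ by a closed path in $\mathcal G$, using (A1). After attaching a cell to every port, we may assume that $\mathcal G$ has no edge that is a loop, and that the path avoids the new top facets. Let $w$ be a top facet adjacent to the first vertex of the path. We can add an edge between any two ports, by attaching a cell to each and gluing their top facets. Apart from the new edge this change is tame, and the new edge adds a free generator to $\pi_1(K^+)$. Add such an edge from $w$ to each later vertex of the path, counted with multiplicity. This builds the 1-skeleton of a cone on $\gamma$. Its triangles are embedded cycles, and we kill them one after another. The total effect is to kill $\gamma$, and (A1) is preserved.

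It remains to check (A2). Each blue or red facet of a cell meets four green facets, and a new cell has at most three green facets glued when it is introduced. So every blue or red mirror that enters the cell meets a port. If a cell is later attached to this port, the mirror continues into it. A box that starts on a green mirror other than a port is only ever prolonged to another port.
\end{proof}

Finally we need a piece with which to close off the ports. The \emph{tower} $Z$ consists of two cells with green bases, the second standing on the top facet of the first. All its sides are mirrors except for the base.

The faces and edges of an octahedron form the graph of a cube. Choose a Hamiltonian cycle in this graph that passes consecutively through the four faces $g,f,g',f'$ around a vertex $x$, with $g$ red. Call the edge $f\cap g$ \emph{spare}. The other seven edges of the cycle form a spanning path, and the four edges off the cycle form a perfect matching. Mark the boxes containing the top cubes of both cells green, and mark the middle cubes as follows.

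\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
 & Path & Matching & Spare edge\\ \hline
First cell & blue & red & unmarked\\
Second cell & red & blue & green\\ \hline
\end{tabular}
\end{center}

By the second table of section \ref{blocks}, the axes over a path connect all eight facets of their colour in that cell. The axes over a matching join each lower facet of their colour to an upper one, and each upper facet to a lower one. The green axes join all lateral facets to the top of $Z$. Hence each $Z_c$ is connected. The cusps at the base are not filled, so $\overline Z$ is a compact manifold with boundary.

\begin{lemma}\label{tower}
The slope over the unmarked box can be chosen so that $\overline Z$ is simply connected, is not spin, and has an $S^2$-bundle over $S^2$ as a connected summand.
\end{lemma}

\begin{proof}
By the proof of Lemma \ref{closure}, the manifold is simply connected even before this cusp is filled. It therefore has at most one spin structure. Every spin structure on $T^3$ fails to extend over the filling along some slope, so we can make $\overline Z$ non-spin.

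In the second cell consider the triangle $u_f\cap u_g$. Its edges lie on green mirrors. Its vertices lie at two top cubes and at the spare middle cube, all of which are marked green. In $\widehat Z$ it doubles to a sphere with three holes, each bounded by a slope. So it gives an embedded sphere $S\subset\overline Z$, whose normal bundle is framed by the blue and red directions.

Let $D^2\times T^2$ be the piece attached at the top cube over $x$. It meets $S$ in a single disc $D^2\times\{\mathrm{pt}\}$. A meridian of $S$ is therefore a commutator $[\lambda,\lambda']$ of the red and blue circles of $T^2$. The triangle $s_x\cap u_{g'}$ has its edges on red mirrors. Its vertices lie at this top cube and at the middle cubes over $f\cap g'$ and $g'\cap f'$, which are marked red. So it gives a disc with boundary $\lambda$. This disc misses $S$ because $u_{g'}$ misses $u_g$.

The meridian of $S$ is thus null-homotopic in $\overline Z-S$. Hence $\overline Z$ is obtained from another manifold by surgery on a null-homotopic circle, and it has the required summand (see \cite[\S5.2]{GS}).
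\end{proof}

We use this slope in every tower from now on.

\section{Correcting the fundamental group}\label{group}

We now use the moves to change the fundamental group of a filling. The idea is to cut along a hypersurface $N$ and to insert, in place of $N\times I$, a hyperbolic cobordism in which prescribed loops die.

Let $N$ be a red octahedral manifold without geodesic boundary, not necessarily connected. A \emph{flag} of $N$ is an octahedron together with one of its blue faces. Two flags are \emph{neighbours} if they share their octahedron or their face, and then there is an evident short path between them. A \emph{blue path} in a block is a path in the new boundary created by cutting the block along all its glued blue facets. In other words, it runs along one side of a blue hypersurface.

\begin{prop}\label{cobordism}
Let $N^+$ be a connected complex obtained from $N$ by attaching finitely many arcs, with their ends at flags, and finitely many discs. There is a connected block $V$, with a number of cells divisible by $8$, whose sides are two copies of $N$. They are joined by cusps $\partial N\times I$, and all other cusps are 3-tori. Filling these 3-tori suitably gives a manifold $\overline V$ with a map $r\colon\overline V\to N^+$ such that:
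\begin{enumerate}
\item $r$ is the projection on $\partial\overline V=\partial(N\times I)$, and it is an isomorphism on $\pi_1$;
\item in the first copy of $N$, any two flags that are neighbours, or are the ends of an arc, are joined by a blue path in $V$ whose image is homotopic to the short path, or to the arc;
\item $\overline V$ contains any prescribed number of disjoint copies of $\overline Z$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Two pieces.} A \emph{double port} is a green side made of two octahedra that share a blue triangle. The cusps at the three vertices of this triangle have cross section $2\times1$, and we call them \emph{wide}. The other six cusps at a double port are \emph{narrow}.

Let $\D$ be two cells glued along a blue base. The green lower facets form four double ports, and any two of these are joined by a wide cusp. In each cell the four green upper facets are ports, and any two of these are joined by a tube. Every narrow cusp ends on one of these ports.

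Let $\F$ be one cell in which the blue facets $(+,+,+,+)$ and $(+,+,-,-)$ are glued by the reflection $(x_3,x_4)\mapsto(-x_4,-x_3)$. The cube between $e_1$ and $e_2$ becomes a ring whose core generates $\pi_1(\F)$. The pairs $\{e_3,-e_4\}$ and $\{e_4,-e_3\}$ become double ports. They are joined by one wide cusp, and their other wide cusps end on $e_1$ and $e_2$. The facets $-e_1$ and $-e_2$ are ports joined by a tube, and each of the other six green facets is joined to one of them by a single cube.

\textbf{The block $K$.} In $C(N)$ there is a double port over each blue face $f$ of $N$. Attach a copy $\D_f$ of $\D$ to it. An edge of $N$ lies in two blue faces $f$ and $f'$, and the four middle cubes over it form a wide cusp. This cusp now ends on a double port of $\D_f$ and on one of $\D_{f'}$, and every free double port is reached exactly once in this way. Join these two double ports by a long chain
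\[\F,\ \D,\ \F,\ \D,\ \dots,\ \F\]
through which the wide cusp passes. Choose the last gluing, from the two that differ by a half turn, so that the cusp becomes a ring. Each loop that we have added is cancelled by a ring.

Next we add a \emph{handle} for each pair of flags in (2). For each flag of the pair, with face $f$, choose a copy of $\D$ that has not been chosen before in a chain starting at $\D_f$. The lower facet $\ell_f$ continues through $\D_f$ and along the chain, so the flag singles out one cell of this copy. Glue a free double port of the first copy to one of the second, so that the two distinguished cells are matched. This produces a blue path between the flags.

The resulting block $K$ is connected, and all its sides other than $N$ are to be mirrors. The group $\pi_1(K^+)$ is that of $N$ with one arc attached for each handle. No unintended cusp has closed up. Indeed, every narrow cusp ends in a copy of $\D$, and every wide cusp other than our rings ends in a copy of $\F$ or on a free double port.

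\textbf{$K$ is accessible.} Call the facets in the glued double ports \emph{new}. Each cell of a piece $\D$ or $\F$ has ports, and these are joined by tubes within the cell. Two such cells that share a new facet have ports joined by a tube through that facet. Any two of the four new facets of a cell of $C(N)$ are joined by a top cube, which is part of a tube. So $\mathcal G$ realises every path between ports that crosses only new facets. For (A1) it suffices to show that any other crossing is homotopic in $K^+$ to a path that crosses only new facets.

Crossing the blue facet of a copy of $\F$ is trivial, because of the ring in $\F$. Four cells surround the blue triangle of a glued double port. The blue crossings on its two sides therefore differ by crossings of new facets. Moving along the chains, we see that the claim holds for all blue crossings, including those in $C(N)$. Finally, let $g$ be a green face of $N$. The ring over an edge of $g$ has a core that crosses $\ell_g$ once and otherwise crosses only new facets. This proves (A1).

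In $\D$, every blue or red mirror meets a green upper facet, which is a port. In $C(N)$ every blue or red mirror meets a double port, and so continues into a copy of $\D$. In $\F$ the same holds for $(+,+,+,-)$ and $(+,+,-,+)$, while the other blue and red mirrors meet $-e_1$ or $-e_2$. The green mirrors that are not ports are the free double ports and the facets $e_1,e_2$ of the copies of $\F$. Each of them is joined to a port by a single cube. This proves (A2).

\textbf{The cobordism.} For each pair of neighbours, use Lemma \ref{route} to kill the loop formed by the blue path and the short path. Use it also to kill the boundaries of the discs of $N^+$, the remaining handles playing the part of the arcs. Then $\pi_1(K^+)=\pi_1(N^+)$. All gluings were made along contractible sides. So, up to homotopy, $K^+$ is obtained from $N$ by attaching 1-cells and 2-cells. The isomorphism is therefore induced by a map $K^+\to N^+$ that is the identity on $N$.

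Use the first move to create as many ports as (3) demands, and then attach a tower to every port. Keep the markings of the towers, and mark all other boxes green. Within each tower, the mirrors and axes of a given colour are connected. Along each tube, the two towers at its ends are joined by a green axis, by a blue mirror and by a red mirror. By (A1) and (A2), each $K_c$ carries $\pi_1(K^+)$. Lemma \ref{closure} now gives $\pi_1(\overline K)=\pi_1(N^+)$.

The block $\widehat K$ has eight copies of $N$ as its sides. They form four pairs, each joined by cusps $\partial N\times I$ that cross a red mirror. In three of the pairs, glue the two copies together by the identity. This gives $V$. The new cusps have the form $T^2\times S^1$, and we fill them along $S^1$. Gluing a pair of components adds one generator to the fundamental group. Every component of $N$ has a cusp, whose slope kills this generator. So $\pi_1(\overline K)\to\pi_1(\overline V)$ is onto. The map $\overline K\to N^+$ descends to the quotient and extends over the new fillings, by projection to $T^2$. This is the required map $r$.
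\end{proof}

Now let $Y$ be a filling of a coloured manifold $M$. Cut $M$ along all facets of one colour, and let $N$ be a union of components of the resulting geodesic boundary. Attach $V$ to $N$ along its first copy of $N$, with the colours permuted if necessary, and then glue everything back together. The old cusps are only lengthened, so we obtain a coloured manifold. It has a filling $Y'$ that is obtained from $Y$ by replacing $N\times I$ with $\overline V$. We call this \emph{insertion along $N$}.

Let $Y^+$ be $Y$ with the arcs and discs of $N^+$ attached. Collapsing $N\times I$ to $N$ does not change its homotopy type, so $r$ defines a map $Y'\to Y^+$. This map sends $[Y']$ to $[Y]$, because $N^+$ is 3-dimensional. When $Y^+$ is connected, it is an isomorphism on $\pi_1$ by (1) and van Kampen's theorem.

\begin{prop}\label{iso}
Let $Y$ be a filling of a coloured manifold $M$, not necessarily connected, and let $Y\to X$ have degree one. Then there is a connected filling $Y'$ of a coloured manifold, with $\chi(Y')\equiv\chi(Y)\pmod 8$, and a map $Y'\to X$ of degree one that is an isomorphism on $\pi_1$. Moreover, $Y'$ can be chosen to contain any prescribed number of disjoint copies of $\overline Z$.
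\end{prop}

\begin{proof}
We make two insertions. For the first, cut along the red facets and let $N$ be the whole geodesic boundary. Let $N^+$ be $N$ together with enough arcs to make it connected. We obtain a connected filling $Y_1$ of a coloured manifold $M_1$. The map to $X$ extends over the arcs, so $Y_1$ maps to $X$ with degree one.

Cut $M_1$ along its blue facets. We claim that some component $N_1$ of the geodesic boundary carries $\pi_1(Y_1)$. Consider the pairs consisting of a cell of $M$ and one of its blue facets. Each of the following steps between such pairs is realised, up to homotopy in $Y_1$, by a blue path in $M_1$.
\begin{itemize}
\item \emph{Crossing a green or red facet that meets the blue facet.} For a green facet this is clear. For a red facet the path must traverse $V$ on each side of the cut. It does so by following a blue lower facet to a lateral facet and returning in the mirror copy.
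\item \emph{Changing to a non-opposite blue facet of the same cell.} The two blue facets meet a common red facet, where they define flags with the same octahedron. So (2) applies.
\item \emph{Crossing the blue facet itself.} Any red facet that meets it gives two flags with the same face. So (2) applies again.
\item \emph{Following an arc of $N^+$.} This is also covered by (2).
\end{itemize}
These steps connect all the pairs, and every loop in $Y^+$ is homotopic to a sequence of them. This proves the claim.

A map of degree one is surjective on fundamental groups, and $\pi_1(X)$ is finitely presented. So the kernel of $\pi_1(Y_1)\to\pi_1(X)$ is the normal closure of finitely many loops, which we may choose in $N_1$. Attach discs along them to form $N_1^+$, and insert along $N_1$. The map to $X$ extends over the discs, and we obtain $Y'$. Each insertion adds a multiple of $8$ cells.
\end{proof}

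\section{Identifying the filling}\label{identify}

It remains to determine the diffeomorphism type of our fillings. Two 4-manifolds are \emph{stably diffeomorphic} if they become diffeomorphic after connected sum with copies of $S^2\times S^2$, not necessarily equally many. We use two cases of Kreck's theorem \cite[Theorem 2]{kreck}. In both, $A$ and $B$ are compact connected oriented smooth 4-manifolds whose universal covers are not spin.
\begin{itemize}
\item[(K1)] Suppose that $A$ and $B$ are closed, have the same signature and the same fundamental group $\pi$, and represent the same class in $H_4(\pi;\Z)$. Then they are stably diffeomorphic.
\item[(K2)] Suppose that $A$ and $B$ are simply connected, have the same boundary, and satisfy $\sigma(A\cup_\partial-B)=0$. Then they are stably diffeomorphic relative to the boundary.
\end{itemize}
We also recall that, for a simply connected manifold that is not spin, the connected sums with the two $S^2$-bundles over $S^2$ are diffeomorphic relative to the boundary \cite[\S5.2]{GS}.

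To apply (K1), we must be able to stabilise a filling without losing its hyperbolic link.

\begin{lemma}\label{stab}
There is an integer $m$ with the following property. If the filling $Y'$ of Proposition \ref{iso} contains $m+1$ copies of $\overline Z$, then $Y'\,\#\,4k(S^2\times S^2)$ is a filling of a coloured manifold for every $k\ge0$.
\end{lemma}

\begin{proof}
Let $Z'$ be a tower $Z$ standing on the top facet of a third cell. In this cell mark the top cubes green, the middle cubes over a Hamiltonian cycle blue, and the other middle cubes red. Each $Z'_c$ is connected, so $\overline{Z'}$ is simply connected. It contains $\overline Z$, so it is not spin. It has the same boundary as $\overline Z$.

Replacing a copy of $\overline Z$ by $\overline{Z'}$ turns a filling of a coloured manifold into another one, with $8$ more cells. It therefore raises the Euler characteristic by $8$. The manifold $\overline Z\cup_\partial-\overline{Z'}$ is also a filling. To see this, glue $Z$ to $Z'$ along their bases and mark the six boxes there green. By \eqref{sig} its signature is zero. So (K2) provides an integer $m$ such that
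\[\overline{Z'}\,\#\,m(S^2\times S^2)\;\cong\;\overline Z\,\#\,(m+4)(S^2\times S^2)\]
relative to the boundary. In this formula the $S^2\times S^2$ summands may be exchanged freely with twisted bundles.

By Lemma \ref{tower}, $m$ of the copies of $\overline Z$ in $Y'$ supply $m$ summands that are $S^2$-bundles over $S^2$. A connected sum may be performed anywhere, so we can regard these summands as lying in the remaining copy. Replacing that copy by $\overline{Z'}$ thus changes $Y'$ into $Y'\,\#\,4(S^2\times S^2)$. Since $\overline{Z'}$ contains $\overline Z$, the operation can be repeated.
\end{proof}

We can now put the pieces together. Write $X_{p,q}=X\,\#\,p\,\CP\,\#\,q\,\CPb$. If $X_{p,q}$ contains a hyperbolic link of tori, then each cusp is an orientable flat circle bundle over a torus, hence a 3-torus. So $\sigma(X_{p,q})=0$ by \eqref{sig}.

For the converse, choose $p_0,q_0\ge1$ with $\sigma(X_{p_0,q_0})=0$. Every blow-up of signature zero with $p+q$ large has the form
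\[X_{p_0+s,\,q_0+s}\;\cong\;X_{p_0,q_0}\,\#\,s(S^2\times S^2),\]
and its Euler characteristic is even.

Let $Y\to X$ be given by Proposition \ref{degone}. For $j=0,1,2,3$, add to $Y$ a disjoint union of $j$ copies of $S^4$, each viewed as a filling of $M_0$ and mapped to a point. Apply Proposition \ref{iso}, asking for $m+1$ copies of $\overline Z$. We obtain connected fillings $Y^{(0)},\dots,Y^{(3)}$ whose Euler characteristics represent the four even classes modulo $8$.

Each $Y^{(j)}$ has signature zero. Its universal cover is not spin, because it contains a copy of $\overline Z$. It maps to $X$ with degree one, inducing an isomorphism on $\pi_1$. All of this is true of $X_{p_0,q_0}$ as well, with $\CP$ minus a ball in place of $\overline Z$. By (K1) the two manifolds are stably diffeomorphic. Comparing Euler characteristics, we see that for every large $s$ there are $j$ and $k$ with
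\[X_{p_0+s,\,q_0+s}\;\cong\;Y^{(j)}\,\#\,4k(S^2\times S^2).\]
By Lemma \ref{stab} this manifold is a filling of a coloured manifold. This completes the proof of our main result.

\begin{thm}\label{main}
Let $X$ be a closed connected oriented smooth 4-manifold. There is an integer $n_0$ such that, whenever $p+q\ge n_0$, the manifold $X\,\#\,p\,\CP\,\#\,q\,\CPb$ contains a hyperbolic link of tori if and only if its signature is zero. The complement can be chosen to be tessellated by regular ideal 24-cells.
\end{thm}

\end{document}
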